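\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Cos}{\mathsf{Cos}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\bi}{\times_{\mathrm{bi}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
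\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Hall factorizations and Hall skew-morphisms]
{A short proof of the structure theorem for Hall skew-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Di, Guo and Li on finite groups that
are the product of a Hall subgroup and a cyclic subgroup. The direct
decomposition in their theorem is obtained from one transfer and from Schur's
device of taking $p$th powers in a group algebra. The classification of finite
simple groups is needed only to name the simple factors.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A permutation $\rho$ of a group $H$ is a
\emph{skew-morphism} if it fixes the identity and there is a function
$\pi\colon H\to\mathbb{Z}$ with
\[
\rho(gh)=\rho(g)\rho^{\pi(g)}(h)\quad\text{for all }g,h\in H.
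\]
The notion comes from the work of Jajcay and \v{S}ir\'a\v{n} \cite{JS} on regular
Cayley maps. Together with the left translations, $\rho$ generates a
\emph{skew product} $G=H\langle\rho\rangle$, in which $H\cap\langle\rho\rangle=1$
and $\langle\rho\rangle$ is core-free. See \cite{CJT} for the general theory,
\cite{BCV} for monolithic groups $H$, and \cite{CDL} for nonabelian
characteristically simple groups $H$.

Di, Guo and Li \cite{DGL} call $\rho$ a \emph{Hall skew-morphism} when
$\gcd(|H|,|\rho|)=1$. Their main result describes the corresponding skew
products, and more generally all products of a Hall subgroup and a cyclic
subgroup. It is the starting point for their enumeration of Hall Cayley maps in
\cite{DGL2}. Our purpose is to give a simpler proof of this result. The simple
groups that occur in it are the following.

\begin{hypothesis}\label{hyp}
The group $T=HK$ is nonabelian simple, $K$ is cyclic of order $e(T)$, and
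$(T,H,e(T))$ is given by a row of the table below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|cccc|}
\hline
T & H & e(T) & \text{Conditions}\\ \hline
\Alt_p & \Alt_{p-1} & p & p\text{ prime}\\
\PSL(d,q) & \AGL(d-1,q) & (q^d-1)/(q-1) & d\text{ prime},\ \gcd(d,q-1)=1\\
\PSL(2,11) & \Alt_5 & 11 & \\
\Mat_{11} & \Mat_{10} & 11 & \\
\Mat_{23} & \Mat_{22} & 23 & \\ \hline
\end{array}
\]
\end{hypothesis}

As usual, $X.Y$ denotes an extension of $X$ by $Y$, and $X{:}Y$ a split
extension.

\begin{theorem}[{Di, Guo and Li \cite[Theorem 1.3]{DGL}}]\label{main}
Suppose that $G=HK$ with $H$ a Hall subgroup and $K$ a cyclic subgroup. Write
$N$ for the core of $H$ in $G$, and $\ov K=KN/N$. Then
$\ov K\cong K/(H\cap K)$, and one of the following holds.
\begin{itemize}
\item[\rm(1)] $G=N.(\ov K{:}\calO)$ and $H=N.\calO$, with
$\calO\le\Aut(\ov K)$.
\item[\rm(2)] There are simple groups $T_i=H_iK_i$, $1\le i\le r$, satisfying
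Hypothesis~$\ref{hyp}$, with $\gcd(|T_i|,e(T_j))=1$ whenever $i\ne j$, such that
\begin{gather*}
G=N.(T_1\times\dots\times T_r\times K_0).\calO,\\
H=N.(H_1\times\dots\times H_r).\calO,\qquad
\ov K=K_0\times K_1\times\dots\times K_r,
\end{gather*}
and $\calO\le\Out(T_1)\times\dots\times\Out(T_r)\times\Aut(K_0)$.
\end{itemize}
\end{theorem}

We remark that in \cite{DGL} it is understood that $H\cap K=1$, as happens in a
skew product, and $\ov K$ is identified with $K$. In particular, a group with a
Hall skew-morphism $\rho$ has the form $N.(H_1\times\dots\times H_r).\calO$ with
$r\ge0$, and $|\rho|=|K_0|\,e(T_1)\cdots e(T_r)$.

The proof in \cite{DGL} treats solvable groups by means of the Fitting subgroup,
and almost simple groups by means of the theorem of Li and Praeger \cite{LP} on
almost simple groups with a transitive cyclic subgroup. It then joins the two
cases in a minimal counterexample, by analysing the extension of the solvable
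radical. We replace this scheme with one direct argument, which proves the
following statement.

\begin{proposition}\label{structure}
Suppose that $G=HK$ with $H$ a core-free Hall subgroup and $K$ a cyclic
subgroup. Let $K_0$ be the core of $K$, and let $T_1,\dots,T_r$, $r\ge0$, be the
nonabelian minimal normal subgroups of $G$. Then each $T_i$ is simple, these
subgroups generate a direct product $S=T_1\times\dots\times T_r\times K_0$, and
\[
\Cen_G(S)=K_0,\qquad K\le S.
\]
\end{proposition}

The proof has no induction on $|G|$ and no division into cases, and it uses no
information about particular simple groups or their automorphisms. It yields all
of Theorem~\ref{main} except the names of the groups $T_i$. For these we quote
the older list, due to Feit and Jones, of the \emph{primitive} groups with a
regular cyclic subgroup, and we apply it to simple groups only. That list
depends on the classification of finite simple groups. Some such input is
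needed, since Theorem~\ref{main} includes the determination of the simple
transitive groups of prime degree.

The essential point is the inclusion $K\le S$. It fails without coprimality, as
$\Sym_6=\Sym_5\ZZ_6$ shows. The usual Frattini argument does not give it, because
Hall subgroups of the same order need not be conjugate in $T_i$. The closest
earlier results that we know, besides \cite{DGL,LP}, are those of Muzychuk and
Ponomarenko \cite[Lemma 2.2 and Theorem 4.2]{MP} on simple normal subgroups of
groups with a regular cyclic subgroup, and the Frattini argument for Hall
subgroups of Revin and Vdovin \cite{RV}. Both rely on the classification. We use
instead the argument behind Schur's multiplier theorems, see \cite{Schur} and
\cite[Theorem 23.9]{Wielandt}. What we add is the observation that, for factors
of coprime orders, the set of $p$th powers which Schur's argument produces from
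one double coset is never empty. The argument can therefore be repeated until a
single element is left.

Proposition~\ref{structure} also leads quickly to the decomposition of
vertex-rotary core-free Hall Cayley maps in \cite[Theorem 1.8]{DGL}. The groups
and underlying graphs considered there are those of the next corollary. The
notation for graphs is recalled in Section~\ref{sec:maps}.

\begin{corollary}\label{maps}
In Proposition~$\ref{structure}$, suppose that $K_0=1$ and that
$G=\langle K,z\rangle$ for an involution $z$. Let $z_i\in\Aut(T_i)$ be induced
by $z$, numbered so that $z_i$ is outer exactly when $i\le s$. Put
$K_i=K\cap T_i$ and $\Gamma_i=\Cos(T_i\langle z_i\rangle,K_i,K_iz_iK_i)$. Then
each $z_i$ has order $2$, and
\begin{align*}
G&\cong\bigl((T_1\times\dots\times T_s){:}\langle z_1\cdots z_s\rangle\bigr)
\times T_{s+1}\times\dots\times T_r,\\
\Cos(G,K,KzK)&\cong(\Gamma_1\bi\cdots\bi\Gamma_s)\times\Gamma_{s+1}\times\dots
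\times\Gamma_r,
\end{align*}
where the first factors are omitted if $s=0$.
\end{corollary}

\section{Hall factorizations with a cyclic factor}

This section contains the proofs of Proposition~\ref{structure} and
Theorem~\ref{main}. We begin with three standard facts; for (b), compare
\cite[Lemma 2.1]{DGL}.

\begin{lemma}\label{basic}
Suppose that $G=HK$ with $H$ a core-free Hall subgroup and $K$ cyclic.
\begin{itemize}
\item[\rm(a)] If $H\le L\le G$ and $L$ is core-free, then $L\cap K=1$. In
particular, $H\cap K=1$ and $\gcd(|H|,|K|)=1$.
\item[\rm(b)] If $M\lhd G$, then $M=(M\cap H)(M\cap K)$.
\item[\rm(c)] Every abelian normal subgroup of $G$ lies in the core of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every conjugate of $L$ has the form $L^k$ with $k\in K$, and so contains
$L\cap K$.

(b) The index $|M:M\cap H|=|MH:H|$ divides $|K|$, and likewise $|M:M\cap K|$
divides $|H|$. A group is the product of any two subgroups of coprime indices.

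(c) If $M\lhd G$ is abelian, then its Hall subgroup $M\cap H$ is characteristic
in $M$, hence normal in $G$, hence trivial. So $M\le K$ by (b).
\end{proof}

The next lemma is the coprime form of Schur's argument. For a subset $X$ of a
group, write $X^{(n)}=\{x^n\mid x\in X\}$.

\begin{lemma}\label{power}
Let $A$ and $K$ be subgroups of coprime orders in a group $G$, with $K$ abelian,
and let $n$ divide $|K|$. If $X$ is a nonempty subset of $K$ with $AX=XA$, then
$X^{(n)}$ has a nonempty subset $Y$ with $AY=YA$.
\end{lemma}

\begin{proof}
Taking the prime factors of $n$ one at a time, we may assume that $n=p$ is
prime. The set $AX=XA$ contains a double coset $D=AgA$. Replacing $X$ by
$X\cap D$, we may assume that $AX=XA=D$. Since $A\cap K=1$, the products $ak$
with $a\in A$ and $k\in K$ are pairwise distinct, and so are the products $ka$.
Hence $|X|=|D|/|A|=|A:A\cap A^g|$ is prime to $p$. For the same reason, the
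elements
\[
\alpha=\sum_{a\in A}a,\qquad \xi=\sum_{x\in X}x
\]
of the group algebra $\mathbb{F}_p[G]$ satisfy
$\alpha\xi=\sum_{u\in D}u=\xi\alpha$.

As $K$ is abelian, $\xi^p=\sum_{x\in X}x^p$. The coefficients of this element
add up to $|X|$, which is nonzero in $\mathbb{F}_p$, so its support $Y$ is a
nonempty subset of $X^{(p)}$. Comparing supports in $\alpha\xi^p=\xi^p\alpha$
gives $AY=YA$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{structure}]
Since $T_i\not\le H$, Lemma~\ref{basic}(b) shows that some prime $p$ divides both
$|T_i|$ and $|K|$. The Sylow $p$-subgroups of $G$ are cyclic, and $T_i$ is a
direct power of a simple group, so $T_i$ is simple. The normal subgroup
$E=T_1\times\dots\times T_r$ has no nontrivial abelian normal subgroup. Thus
$E\cap K_0=1$ and $S=E\times K_0$.

Let $C=\Cen_G(S)$, so that $C\lhd G$ and $K_0\le\Zen(C)$. We apply a classical
transfer argument, see \cite[Chapter 5]{Isaacs}. The index $m=|C:C\cap K|$
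divides $|H|$ by Lemma~\ref{basic}(b). The transfer homomorphism $C\to C\cap K$
is trivial on $C'$, and sends each $x\in K_0$ to $x^m$ because $x$ is central.
Hence $C'\cap K_0=1$. Also $C'\cap T_i\le\Zen(T_i)=1$. By Lemma~\ref{basic}(c),
every minimal normal subgroup of $G$ is one of the $T_i$ or lies in $K_0$, so
$C'$ contains none of them. Thus $C'=1$, and Lemma~\ref{basic}(c) gives $C=K_0$.

Finally, let $K=\langle\rho\rangle$, and put
\[
A=E\cap H,\qquad B=E\cap K,\qquad n=|B|,\qquad y=\rho^n.
\]
Then $E=AB=BA$, and the coset $X=B\rho=\rho B$ satisfies $AX=E\rho=\rho E=XA$.
Since $X^{(n)}=\{y\}$, Lemma~\ref{power} says that $y$ normalizes $A$. As $y$
centralizes $B$, we have
\[
[ba,y]=(ba)^{-1}(ba)^y=a^{-1}a^y\in A\qquad(b\in B,\ a\in A).
\]
So $[E,y]\le H$. Being normal in $E$, the subgroup $[E,y]$ is a product of some
of the $T_i$, and none of these lies in $H$. Therefore $[E,y]=1$, and
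$y\in C=K_0$. Now $B\times\langle y\rangle$ is a subgroup of $K$ of order
$n\cdot|K|/n$, and so $K=B\times\langle y\rangle\le E\times K_0=S$.
\end{proof}

It remains to name the simple factors. The following is the only result we use
that depends on the classification.

\begin{theorem}[{Feit \cite{Feit}, Jones \cite[Theorem 3]{Jones}}]\label{FJ}
A primitive permutation group $P$ of degree $n$ with a regular cyclic subgroup
satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $n$ is prime and $\ZZ_n\le P\le\AGL(1,n)$;
\item[\rm(b)] $P=\Sym_n$, or $n$ is odd and $P=\Alt_n$;
\item[\rm(c)] $\PGL(d,q)\le P\le\PGaL(d,q)$ with $d\ge2$, acting on the
$n=(q^d-1)/(q-1)$ points or hyperplanes of the projective space;
\item[\rm(d)] $(P,n)=(\PSL(2,11),11)$, $(\Mat_{11},11)$ or $(\Mat_{23},23)$.
\end{itemize}
\end{theorem}

The divisibility arguments in the next lemma are as in \cite[Lemma 2.4]{DGL}.

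\begin{lemma}\label{simple}
If $T=HK$ is nonabelian simple, with $H$ a proper Hall subgroup and $K$ cyclic,
then Hypothesis~$\ref{hyp}$ holds.
\end{lemma}

\begin{proof}
If $H\le L<T$, then $L=H(L\cap K)=H$ by Lemma~\ref{basic}(a). So $T$ is
primitive on the cosets of $H$, the subgroup $K$ is regular, and the degree
$n=|K|$ is prime to $|H|$. Apply Theorem~\ref{FJ}. Case (a) is solvable. In case
(b) we have $T=\Alt_n$ with $n\ge5$, and every prime less than $n$ divides
$|H|=(n-1)!/2$, so $n$ is prime. In case (c), simplicity forces
$T=\PGL(d,q)=\PSL(d,q)$, whence $\gcd(d,q-1)=1$ and $H\cong\AGL(d-1,q)$. If $d$
had a divisor $c$ with $1<c<d$, then $(q^c-1)/(q-1)$ would divide both $n$ and
$|\GL(d-1,q)|$. So $d$ is prime. In case (d) the point stabilizers are $\Alt_5$,
$\Mat_{10}$ and $\Mat_{22}$, see \cite{Atlas}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The subgroup $H/N$ is a core-free Hall subgroup of $G/N=(H/N)\ov K$. By
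Lemma~\ref{basic}(a) it meets $\ov K$ trivially, so $H\cap K=N\cap K$ and
$\ov K\cong K/(H\cap K)$. The remaining assertions concern $G/N$, so we assume
that $N=1$ and use the notation of Proposition~\ref{structure}.

Put $H_i=T_i\cap H$ and $K_i=T_i\cap K$ for $1\le i\le r$. By
Lemmas~\ref{basic}(b) and \ref{simple}, $T_i=H_iK_i$ satisfies
Hypothesis~\ref{hyp}. We have
$S=(H_1\times\dots\times H_r)(K_0\times\dots\times K_r)$. Since $H\cap K=1$ and
$K\le S$, it follows that
\[
H\cap S=H_1\times\dots\times H_r,\qquad K=K_0\times K_1\times\dots\times K_r.
\]
As $K$ is cyclic, the orders $|K_i|$ are pairwise coprime. Hence $e(T_j)=|K_j|$
is prime to $|T_i|=|H_i||K_i|$ for $i\ne j$.

Let $\calO=G/S$. Then $H/(H\cap S)\cong\calO$, because $G=HS$. Conjugation gives
a homomorphism
\[
G\longrightarrow\Out(T_1)\times\dots\times\Out(T_r)\times\Aut(K_0)
\]
with kernel $(T_1\times\dots\times T_r)\Cen_G(S)=S$, so $\calO$ embeds in the
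group on the right. If $r\ge1$, this proves (2). If $r=0$, then $S=K_0=K$ and
$G=K{:}H$ with $H\cong\calO$, which is (1).
\end{proof}

\section{An application to Hall Cayley maps}\label{sec:maps}

The \emph{coset graph} $\Cos(G,K,KzK)$ has the right cosets of $K$ as vertices,
with $Kx$ joined to $Ky$ when $yx^{-1}\in KzK$. In a \emph{direct product} of
graphs, two tuples of vertices are adjacent when they are adjacent in every
coordinate. If each factor is bipartite, with a first and a second part, the
\emph{bi-direct product} $\bi$ is the subgraph induced on the tuples whose
entries lie all in the first parts or all in the second parts. As in
\cite[Section 3]{DGL}, we decompose the coset graph by factorizing $KzK$.

\begin{proof}[\bf Proof of Corollary~\ref{maps}]
Here $S=T_1\times\dots\times T_r$ and $\Cen_G(S)=1$, so we may regard $G$ as a
subgroup of $\Aut(T_1)\times\dots\times\Aut(T_r)$, with $z=z_1\cdots z_r$ and
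$K=K_1\times\dots\times K_r$. The $i$th projection $\langle K_i,z_i\rangle$ of
$G$ contains $T_i$, so $z_i\ne1$. Since $K\le S$, we have
$G=S\langle z\rangle=S\langle z_1\cdots z_s\rangle$, which is the stated group.

For $i\le s$ the graph $\Gamma_i$ is bipartite, its parts being the cosets inside
$T_i$ and the cosets inside $T_iz_i$. By the description of $G$, the map
$K(g_1,\dots,g_r)\mapsto(K_1g_1,\dots,K_rg_r)$ is a bijection onto the vertex
set of the stated product. It is an isomorphism of graphs because
$KzK=K_1z_1K_1\times\dots\times K_rz_rK_r$.
\end{proof}

\end{document}
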